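\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Co-final towers and Property $\tau$ for linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\PP{{\bf P}}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\lie{\mathfrak l}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group with a finite symmetric generating set $S$, and let ${\cal L}=\{N_i\}$ be a sequence of normal subgroups of finite index. The sequence is {\em co-final} if $\bigcap_i N_i=\{1\}$, and {\em nested} if $N_{i+1}\subset N_i$. The group has {\em Property $\tau$} with respect to $\cal L$ if the Cayley graphs $X(\Gamma/N_i,S)$ are expanders. When $\Gamma$ is the fundamental group of a finite volume hyperbolic $3$-manifold, Property $\tau$ forces the Heegaard genus of the corresponding covers to grow linearly \cite{La}.

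In \cite{LLR} Long, Lubotzky and Reid found a co-final family with Property $\tau$ in every finitely generated non-elementary Kleinian group. They conjectured that a co-final nested family with Property $\tau$ exists in every finitely generated subgroup of $\GL(n,\C)$ with semi-simple Zariski closure. They proposed this as an extension of Clozel's theorem \cite{Cl} on arithmetic groups. This note proves their conjecture, under a weaker hypothesis:

\begin{theorem}\label{conj}
Let $\Gamma$ be a finitely generated subgroup of $\GL(n,\C)$. Suppose that the identity component of its Zariski closure is perfect (for example, semi-simple). Then $\Gamma$ has a co-final nested family of finite index normal subgroups with respect to which it has Property $\tau$.
\end{theorem}

In particular, such a family exists in every finitely generated subgroup of $\GL(n,\C)$ that has no infinite soluble normal subgroup (Corollary \ref{radical}).

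The family consists of congruence subgroups, and for these the hypothesis is exactly the right one. Choose a finitely generated ring $R\subset\C$ with $\Gamma<\GL(n,R)$. For an ideal $I$ of $R$, let $\Gamma(I)$ be the kernel of $\Gamma\to\GL(n,R/I)$. Theorem \ref{conj} is contained in the next result.

\begin{theorem}\label{main}
Let $R\subset\C$ be a finitely generated ring and $\Gamma$ a finitely generated subgroup of $\GL(n,R)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The identity component of the Zariski closure of $\Gamma$ is perfect.
\item[(ii)] There are ideals $I_1\supset I_2\supset\cdots$ of finite index in $R$, with $\bigcap_j I_j=0$, such that $\Gamma$ has Property $\tau$ with respect to $\{\Gamma(I_j)\}$.
\end{enumerate}
\end{theorem}

For $R\subset\Q$ this is due to Salehi Golsefidy and Varj\'u \cite{SGV}, following \cite{BG}, \cite{BGS} and \cite{Va}. They obtain all square-free levels, and by restriction of scalars their theorem gives the conjecture of \cite{LLR} for groups with algebraic entries.

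The remaining difficulty is transcendental entries. One can specialize these to algebraic numbers, but a single specialization need not be faithful. For instance, a finitely generated group containing $\Z\wr\Z$ has no faithful representation over $\overline\Q$. If one uses infinitely many specializations, the spectral gap supplied by \cite{SGV} depends on the specialization.

The closest results in the transcendental direction concern finite simple groups. Breuillard and Gamburd \cite{BrG} showed that all generating pairs of $\SL(2,p)$ expand uniformly for a set of primes of density one. Breuillard, Green, Guralnick and Tao \cite{BGGT} showed that random pairs expand in finite simple groups of bounded rank. Becker and Breuillard \cite{BB} proved uniform escape estimates in semi-simple groups, and announced an extension of \cite{BrG} to higher rank. That extension would give another route to the expansion at prime level which we need, in the semi-simple case. We do not use it.

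The key step here is Proposition \ref{key}. It says that almost all reductions of $\Gamma$ to prime fields are expanders, with one spectral gap. The proof follows the method of Bourgain and Gamburd \cite{BG}, and the idea of averaging over specializations comes from \cite{BGGT}. What has to be supplied is an escape estimate for an arbitrary $\Gamma$ with perfect closure, and a test for generation that works in all specializations at once. A multiplicity argument then combines a sparse sequence of these reductions into a nested family.

In \S 2 we give two criteria for Property $\tau$, and in \S 3 we prove Theorem \ref{main}. In \S 4 we give some consequences and describe the limits of the method.

\section{Two criteria for $\tau$}

From now on generating sets are finite, symmetric and contain $1$. Let $\mu$ be the uniform probability measure on the generating set. Its convolution power $\mu^\ell$ is the law of a random word of length $\ell$. For a unitary representation $\rho$, write $\rho(\mu)=\sum_g\mu(g)\rho(g)$.

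Property $\tau$ with respect to $\{N_i\}$ holds if and only if there is $\lambda<1$ such that $\|\rho(\mu)\|\le\lambda$ for every non-trivial irreducible $\rho$ that factors through some $\Gamma/N_i$ (see \cite{Lu}, Chapter 4). The property survives enlarging the $N_i$. If all the $N_i$ lie in a subgroup $\Gamma_0$ of finite index, then it holds for $\Gamma$ if and only if it holds for $\Gamma_0$.

If $\rho$ is an irreducible representation of a finite quotient $\Gamma/N$, then taking the trace of $\mu^{2\ell}$ in the regular representation gives
\begin{equation}\label{trace}
\dim\rho\cdot\|\rho(\mu)\|^{2\ell}\le[\Gamma:N]\,\mu^{2\ell}(N).
\end{equation}
Both criteria use this inequality in the manner of Sarnak and Xue \cite{SX}. The first produces nested families.

\begin{proposition}\label{nest}
Let $\lambda<1$ and $\beta>0$. Let $Q_j=\Gamma/K_j$, $j\ge1$, be non-trivial finite quotients of a finitely generated group $\Gamma$. Assume that for every $j$:
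\begin{enumerate}
\item[(a)] each non-trivial irreducible representation $\rho$ of $Q_j$ has $\|\rho(\mu)\|\le\lambda$ and $\dim\rho\ge|Q_j|^\beta$;
\item[(b)] $2|Q_1|\cdots|Q_{j-1}|\le|Q_j|^{\beta/2}$.
\end{enumerate}
Then $\Gamma$ has Property $\tau$ with respect to the subgroups $N_j=K_1\cap\cdots\cap K_j$.
\end{proposition}

\noindent{\bf Proof:}~We may assume $\lambda^2>1/2$. Put $N_0=\Gamma$. Let $\rho$ be a non-trivial irreducible representation that factors through $\Gamma/N_j$, with $j$ minimal.

The group $N_{j-1}/N_j$ embeds in $Q_j$ with index at most $[\Gamma:N_{j-1}]<|Q_j|^\beta$. A proper subgroup of index $i$ gives a non-trivial representation of dimension less than $i$, so (a) forces $N_{j-1}/N_j\cong Q_j$. As $\rho$ is non-trivial on this subgroup, $\dim\rho\ge|Q_j|^\beta$.

Let $\ell$ be the least integer with $\lambda^{2\ell}\le|Q_j|^{-1}$. Then $\ell\ge2$, so $|Q_j|^{-1}<\lambda^{2\ell-2}\le\lambda^\ell$. By (a),
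$$\mu^{2\ell}(N_j)\le\mu^{2\ell}(K_j)\le|Q_j|^{-1}+\lambda^{2\ell}\le2|Q_j|^{-1}.$$
Now (\ref{trace}) and (b) give
$$\|\rho(\mu)\|^{2\ell}\le2\,[\Gamma:N_{j-1}]\,|Q_j|^{-\beta}\le|Q_j|^{-\beta/2}\le\lambda^{\beta\ell/2}.$$
Thus $\|\rho(\mu)\|\le\lambda^{\beta/4}$, whatever the value of $j$.\qed

\bigskip
\noindent{\bf Definition:}~{\em A subgroup of $\GL(n,p)$ is $p$-perfect if it is non-trivial, perfect, and generated by elements of order $p$.}

\bigskip
Feit and Thompson \cite{FT} showed that a finite group with a faithful complex representation of dimension less than $(p-1)/2$ has an abelian normal Sylow $p$-subgroup. Applying this to the image of a representation, we see that
\begin{equation}\label{qr}
\hbox{a non-trivial representation of a $p$-perfect group has dimension $\ge(p-1)/2$.}
\end{equation}

The second criterion is the argument of \cite{BG}, carried out for $p$-perfect groups. It needs two results from additive combinatorics. Recall that a finite symmetric set $A\ni1$ is a {\em $K$-approximate group} if $A^2$ is covered by $K$ translates of $A$. In that case $|A^j|\le K^{j-1}|A|$.

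The first result is the weighted Balog--Szemer\'edi--Gowers lemma (\cite{BG}; see \cite{Ta} for this form).

\begin{lemma}\label{bsg}
There is an absolute constant $C$ with the following property. Let $\nu$ be a symmetric probability measure on a finite group, let $K\ge2$, and suppose $\|\nu*\nu\|_2\ge\|\nu\|_2/K$. Then there are a $K^C$-approximate group $A$ and an element $g$ with $|A|\le K^C\|\nu\|_2^{-2}$ and $\nu(gA)\ge K^{-C}$.
\end{lemma}

The second is due to Eberhard, Murphy, Pyber and Szab\'o \cite{EMPS}. It extends the product theorems of Helfgott, Breuillard--Green--Tao and Pyber--Szab\'o.

\begin{theorem}\label{emps}
There is $C=C(n)$ with the following property. Let $A\subset\GL(n,p)$ be symmetric with $|A^3|\le K|A|$, where $K\ge2$. Then there are subgroups $H\trianglelefteq L\trianglelefteq\langle A\rangle$ such that $A$ is covered by $K^C$ cosets of $L$, the group $L/H$ is nilpotent, and $H\subset A^C$.
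\end{theorem}

\begin{proposition}\label{machine}
Given $n$ and $\gamma>0$, there is $\lambda<1$ such that the following holds for all large $p$. Let $Q<\GL(n,p)$ be $p$-perfect, and let $\mu$ be a symmetric probability measure on $Q$. Suppose there is an integer $\ell\le\log p$ such that $\mu^{2\ell}(L)\le p^{-\gamma}$ for every proper subgroup $L$ of $Q$. Then $\|\rho(\mu)\|\le\lambda$ for every non-trivial irreducible representation $\rho$ of $Q$.
\end{proposition}

\noindent{\bf Proof:}~Let $L$ be a proper subgroup. By symmetry $\mu^\ell(gL)^2\le\mu^{2\ell}(L)$. Convolving on the left, we get
\begin{equation}\label{cosets}
\mu^m(gL)\le p^{-\gamma/2}\qquad\hbox{for all $g\in Q$ and $m\ge\ell$.}
\end{equation}

Put $K=p^\eta$, where $\eta>0$ is small in terms of $n$ and $\gamma$. Below, $C_1$ and $C_2$ depend only on $n$. The $\ell^2$-norm of a probability measure on $Q$ lies between $p^{-n^2/2}$ and $1$. So there is $m=2^i\ell$, with $i\le n^2/\eta$, such that $\nu=\mu^m$ satisfies the hypothesis of Lemma \ref{bsg}.

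Apply Theorem \ref{emps} to the resulting set $A$. Some coset of $L$ has $\nu$-measure at least $K^{-C_1}$. If $C_1\eta<\gamma/2$, then (\ref{cosets}) shows that $L=Q$. Since $Q$ is perfect, $H=Q$ as well. So $Q$ lies in a bounded power of $A$, and
$$|Q|\,\mu^{2m}(1)=|Q|\,\|\nu\|_2^2\le K^{C_2}.$$
Take $C_2\eta\le1/3$. Then (\ref{trace}) and (\ref{qr}) give $\|\rho(\mu)\|^{2m}\le p^{-1/2}$ for large $p$. As $m\le2^{n^2/\eta}\log p$, the proposition follows.\qed

\section{Proof of Theorem \ref{main}}

Let $k$ be the field of fractions of $R$, and $D$ its transcendence degree over $\Q$. Let $G$ be the identity component of the Zariski closure of $\Gamma$; it is defined over $k$. Put $\Gamma^\circ=\Gamma\cap G$ and $d=\dim G$.

A {\em point mod $p$} is a ring homomorphism $x:R\to\F_p$. We also write $x$ for the induced map on matrices. Two standard facts about points will be used.
\begin{enumerate}
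\item[(P1)] A fixed non-zero $a\in R$ is killed by $O(p^{D-1})$ points mod $p$. This holds because $(R/aR)\otimes\Q$ has dimension less than $D$.
\item[(P2)] Let $k_0$ be the algebraic closure of $\Q$ in $k$. If $p$ is large and splits completely in the number field $k_0$, then there are at least $p^D/2$ points mod $p$. This is the Lang--Weil estimate \cite{LW}, applied to the reductions of the absolutely irreducible $k_0$-variety defined by $R$.
\end{enumerate}

Most of this section is devoted to the following result.

\begin{proposition}\label{key}
Suppose that $G$ is perfect and non-trivial. Then there are a finite index normal subgroup $\Gamma_0$ of $\Gamma$ and constants $\kappa>0$, $\lambda<1$ with the following property. For all large $p$, and all but at most $p^{D-\kappa}$ points $x$ mod $p$, the group $x(\Gamma_0)$ is $p$-perfect, and each of its non-trivial irreducible representations has $\|\rho(\mu)\|\le\lambda$. Here $\mu$ refers to a fixed generating set of $\Gamma_0$.
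\end{proposition}

\noindent{\bf Proof:}~Let $U$ be the unipotent radical of $G$. As $G$ is perfect, $G/U$ is semi-simple; let $\lie$ be its Lie algebra. Choose a finite index normal subgroup $\Gamma_0$ of $\Gamma$ such that:
\begin{itemize}
\item $\Gamma_0$ lies in every subgroup of $\Gamma^\circ$ of index at most $2^{n-1}$;
\item $\Gamma_0$ acts on each simple ideal of $\lie$ through a torsion-free group.
\end{itemize}
This is possible by finite generation and Selberg's lemma. The group $\Gamma_0$ is Zariski dense in $G$. Call a tuple of its elements {\em dense} if it generates a Zariski dense subgroup of $G$.

By (P1), we are free to replace $R$ by $R[1/a]$ with $a\ne0$, at the cost of decreasing $\kappa$. We need three lemmas. The first takes place in characteristic zero.

\begin{lemma}\label{dense}
There is $\lambda_0<1$ such that $d$ independent random words of length $\ell$ in $\Gamma_0$ form a dense tuple with probability at least $1-d\lambda_0^\ell$.
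\end{lemma}

The second says that finitely many polynomials certify generation at every point.

\begin{lemma}\label{test}
After inverting an element of $R$, there are polynomials $P_1,\dots,P_s$ over $R$, in the entries of $d$ matrices and their inverses, with these properties.
\begin{enumerate}
\item[(a)] If $w\in\Gamma_0^d$ is dense, then $P_i(w)\ne0$ for some $i$.
\item[(b)] Let $p$ be large and let $x$ be a point mod $p$. Then $x(\Gamma_0)$ is $p$-perfect. If $w\in\Gamma_0^d$ and $x(P_i(w))\ne0$ for some $i$, then $x(w)$ generates $x(\Gamma_0)$.
\end{enumerate}
\end{lemma}

The third extends the girth estimate of Margulis \cite{Ma} used in \cite{LLR}. Given a finite set $T\subset R$, say that $a\in R$ has {\em size at most $m$} if it is the value at $T$ of an integer polynomial of degree at most $m$, whose coefficients have absolute values summing to at most $e^m$.

\begin{lemma}\label{size}
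After inverting a further element of $R$, the following holds. For each finite $T\subset R$ there is $C$ such that there are at most $Cp^D$ points mod $p$ and, if $1\le m\le C^{-1}\log p$, each non-zero element of size at most $m$ is killed by at most $Cmp^{D-1}$ of them.
\end{lemma}

We first deduce the proposition from these lemmas. Let $T$ consist of the coefficients of the $P_i$ and the entries of the generators of $\Gamma_0$. If $w$ is a $d$-tuple of words of length $2\ell$, then each $P_i(w)$ has size $O(\ell)$. Put $\ell=\lfloor c\log p\rfloor$, with $c\in(0,1)$ so small that Lemma \ref{size} applies to these elements.

Choose the $d$ words of $w$ independently at random, and let $e(x)$ be the probability that $x(w)$ does not generate $x(\Gamma_0)$. If $w$ is dense, then by Lemmas \ref{test} and \ref{size} it fails to generate at only $O(p^{D-1}\log p)$ points. Using Lemma \ref{dense} for the other tuples, we find
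$$\sum_x e(x)\le Cp^D\cdot d\lambda_0^{2\ell}+O(p^{D-1}\log p)\le p^{D-2\kappa}$$
for some $\kappa>0$ and all large $p$.

Hence $e(x)\le p^{-\kappa}$ for all but at most $p^{D-\kappa}$ points. Let $x$ be such a point, and let $L$ be a proper subgroup of $x(\Gamma_0)$. If all $d$ words land in $L$ then they do not generate, so
$$\mu^{2\ell}(x^{-1}L)^d\le p^{-\kappa}.$$
Now apply Proposition \ref{machine} with $\gamma=\kappa/d$.\qed

\bigskip
\noindent{\bf Proof of Lemma \ref{dense}:}

\medskip
Call a sequence $\nu_i$ of discrete probability measures on $G$-sets {\em almost invariant} if $\|\gamma\nu_i-\nu_i\|_1\to0$ for each $\gamma\in\Gamma_0$. This property passes to images under equivariant maps.

The reduction below to projective and affine actions follows \cite{SGV}, and the first claim is a form of Furstenberg's lemma on invariant measures. For related arguments with affine actions of finite groups, see \cite{LV}.

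\medskip
\noindent{\bf Claim 1:}~{\em If $V$ is a non-trivial irreducible rational $G$-module, then $\PP(V)$ carries no almost invariant sequence.}

\medskip
Some $g\in\Gamma_0$ has an eigenvalue on $V$ that is not a root of unity. Indeed, only finitely many roots of unity have bounded degree over a finitely generated field. So otherwise the trace would take finitely many values on $\Gamma_0$, and hence be constant on $G$. Then ${\rm tr}((g-1)h)=0$ for all $g,h\in G$, and Burnside's theorem would make $V$ trivial.

By \cite{Ti}, Lemma 4.1, this eigenvalue has absolute value different from $1$ for some absolute value on the field it generates. Extend that absolute value to $\C$. Since $\det g=1$ on $V$, the eigenvalues of $g$ do not all have the same absolute value.

Write $V=A\oplus B$, where $A$ is the sum of the generalized eigenspaces of largest absolute value and $B$ is the sum of the others. Fix a maximum norm on $V$ and put
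$$A_\epsilon=\{[a+b]:\|b\|\le\epsilon\|a\|\},\qquad B_\epsilon=\{[a+b]:\|a\|\le\epsilon\|b\|\}.$$
For every $\epsilon>0$, a high power of $g$ carries the complement of $B_\epsilon$ into $A_\epsilon$. So an almost invariant sequence would satisfy
\begin{equation}\label{pingpong}
\nu_i(A_\epsilon)+\nu_i(B_\epsilon)\ge1-o(1).
\end{equation}

Let $r=\dim V$. Choose $\gamma_1,\dots,\gamma_{3r}\in\Gamma_0$ in turn, so that $\gamma_jA$ contains no non-zero intersection of earlier translates $\gamma_iA$, and likewise for $B$. By irreducibility, this imposes finitely many non-empty Zariski open conditions on $\gamma_j$, so the choice is possible. Any $r$ of the subspaces $\gamma_jA$ then have zero intersection.

An injective linear map has a left inverse, and so is bounded below in norm. Therefore, for small $\epsilon$, no point lies in $r$ of the sets $\gamma_jA_\epsilon$. Almost invariance now gives $\nu_i(A_\epsilon)\le1/3+o(1)$. The same holds for $B_\epsilon$, which contradicts (\ref{pingpong}). This proves Claim 1.

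\medskip
\noindent{\bf Claim 2:}~{\em There is $\lambda_0<1$ such that $\mu^\ell(H)\le\lambda_0^\ell$ for all $\ell$ and all proper Zariski closed subgroups $H$ of $G$.}

\medskip
It suffices to bound the norm of $\mu$ on $\ell^2(G/H)$ away from $1$, uniformly in $H$. Suppose this is impossible. As $\mu(1)>0$, there are proper closed subgroups $H_i$ and unit vectors $f_i\in\ell^2(G/H_i)$ with $\langle\mu f_i,f_i\rangle\to1$. Then $\nu_i=|f_i|^2$ is almost invariant. After passing to a subsequence, one of two cases holds for all $i$.

Suppose first that $H_iU\ne G$. Let $\h\ne\lie$ be the Lie algebra of the image of $H_i$ in $G/U$. If $\h$ is not an ideal, it determines a line in $\bigwedge\lie$ that is fixed by $H_i$ but not by $G$. Fix a decomposition of $\bigwedge\lie$ into irreducible summands. The line has non-zero projection to some non-trivial summand $V$. If $\h$ is an ideal, then $H_i$ acts through a finite group on some simple ideal $V$ of $\lie$.

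Either way $H_i$ has a finite orbit on $\PP(V)$, where $V$ comes from a finite list; we may assume $V$ does not depend on $i$. Let $\sigma_i$ be the uniform measure on this orbit. The measures $\sum_{gH_i}\nu_i(gH_i)\,g\sigma_i$ are almost invariant, contrary to Claim 1.

Suppose now that $H_iU=G$. Then $H_i\cap U\ne U$. As $U$ is nilpotent, $(H_i\cap U)[U,U]$ is a proper subgroup of $U$. It is normalized by $H_i$ and by $U$, and hence by $G$. Enlarge it to a normal subgroup $N_i\subset U$ such that $V=U/N_i$ is an irreducible $G$-module. This module is a quotient of $U/[U,U]$, so we may assume its isomorphism type does not depend on $i$.

The group $V$ acts simply transitively on $E_i=G/H_iN_i$. Thus $E_i$ is an affine space on which $G$ acts with linear part $V$. The module $V$ is non-trivial, since otherwise $G$ would act by translations and have an abelian quotient.

Push $\nu_i$ forward to $E_i$, keeping the same name. Let $\sigma_i$ be the image of $\nu_i\times\nu_i$ under the difference map $E_i\times E_i\to V$. This sequence is almost invariant. We must have $\sigma_i(V\setminus0)\to0$, or else a subsequence of the normalized restrictions to $V\setminus 0$ would contradict Claim 1. Hence
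$$\max_{v\in E_i}\nu_i(v)\ge\sum_{v\in E_i}\nu_i(v)^2=\sigma_i(0)\to1.$$
For large $i$, almost invariance forces the heaviest point of $E_i$ to be fixed by the generators of $\Gamma_0$. So it is fixed by $G$, which is impossible as $G$ is transitive. This proves Claim 2.

\medskip
Now let $w_1,\dots,w_d$ be the random words. Let $H_j$ be the Zariski closure of $\langle w_1,\dots,w_j\rangle$, with $H_0=1$. Suppose that $H_j\ne G$. We define a proper closed subgroup $H_j^*$ as follows. If $H_j^\circ$ is not normal in $G$, let $H_j^*$ be its normalizer. If $H_j^\circ$ is normal, then $H_j^\circ U\ne G$ because $G$ is perfect. So $H_j^\circ$ acts trivially on some simple ideal of $\lie$, and we let $H_j^*$ be the kernel of the action of $G$ on that ideal.

If $\dim H_{j+1}=\dim H_j$, then $w_{j+1}$ normalizes $H_j^\circ$ and has a positive power in $H_j^\circ$. In both cases this puts $w_{j+1}$ in $H_j^*$; in the second case we use the torsion-free condition on $\Gamma_0$. Since $H_j^*$ depends only on $w_1,\dots,w_j$, Claim 2 shows that this has probability at most $\lambda_0^\ell$. So with probability at least $1-d\lambda_0^\ell$ the dimension rises at every step until $G$ is reached.\qed

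\bigskip
\noindent{\bf Proof of Lemma \ref{test}:}

\medskip
We adapt Nori's proof of strong approximation, and use the following results of \cite{No} (Theorem B, Remark 3.6 and Theorem C). Let $p$ be large in terms of $n$, and let $H<\GL(n,p)$. Write $H^+$ for the subgroup generated by the elements $u\in H$ of order $p$. Write $\widetilde H$ for the algebraic group generated by the corresponding one-parameter groups $t\mapsto\exp(t\log u)$. Then:
\begin{enumerate}
\item[(N1)] $H^+=\widetilde H(\F_p)^+$, and this group has index at most $2^{n-1}$ in $\widetilde H(\F_p)$;
\item[(N2)] $H/H^+$ has an abelian normal subgroup whose index is bounded in terms of $n$.
\end{enumerate}
By (N2) there is an integer $b=b(n)\geq 1$ with $W(H)\subset H^+$, where $W(H)$ denotes the subgroup generated by the commutators $[g^b,h^b]$ with $g,h\in H$.

If $\Delta$ is a Zariski dense subgroup of $G$, then so is $W(\Delta)$. Indeed, the closure of $W(\Delta)$ is normal in $G$, and in the quotient all $b$-th powers commute. These powers are dense, so the quotient is abelian, and hence trivial.

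\medskip
We now define the polynomials. Let $\g$ be the Lie algebra of $G$ over $k$. Let $E_1,\dots,E_r$ be a basis of the $k$-span $\cal A$ of the operators $\Ad(\gamma)-1$ on $\g$, for $\gamma\in\Gamma^\circ$. By density, there are polynomials $u_i$ over $k$, in the entries of $g$ and $g^{-1}$, with
$$\Ad(g)-1=\sum_i u_i(g)E_i\qquad(g\in G).$$
Differentiating shows that $\ad(\g)\subset{\cal A}$.

Invert an element of $R$ so that all of the following hold. The group $G$ extends to a smooth closed subgroup scheme of $\GL(n)$ over $R$, with geometrically connected fibers and free Lie algebra. The $E_i$ and $u_i$ are defined over $R$. So are the linear relations expressing $\ad(\g)\subset{\cal A}$ and $[\g,\g]=\g$. For a point $x$, write $G_x$ and $\g_x$ for the fibers.

Let $F$ be the free group of rank $d$. To each tuple of words $c=(c_1,\dots,c_r)$ in $W(F)$ attach the polynomial
$$P_c(w)=\det\bigl(u_i(c_j(w))\bigr)_{i,j}.$$
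If $w\in\Gamma_0^d$ is dense, then $W(\langle w\rangle)$ is Zariski dense. So the operators $\Ad(\gamma)-1$ with $\gamma\in W(\langle w\rangle)$ span $\cal A$, and some $P_c(w)$ is non-zero. By the Hilbert basis theorem, finitely many of the $P_c$ generate the same ideal as all of them. Call these $P_1,\dots,P_s$. This proves (a).

\medskip
\noindent{\bf Claim 3:}~{\em Let $p$ be large and let $x$ be a point mod $p$. Suppose that $w\in(\Gamma^\circ)^d$ and $x(P_c(w))\ne0$. Then $H=\langle x(w)\rangle$ has $\widetilde H=G_x$.}

\medskip
Let $u\in H$ have order $p$. Restricted to the curve $\exp(t\log u)$, the equations of $G_x$ are polynomials in $t$ of bounded degree that vanish on $\F_p$. So they vanish identically, and $\widetilde H\subset G_x$. In particular the span $\h$ of the elements $\log u$ lies in $\g_x$.

The hypothesis on $P_c$ implies that $\ad(\g_x)$ lies in the span of the operators $\Ad(h_j)-1$, where $h_j=x(c_j(w))$. Since $\h$ is $H$-invariant, it is therefore an ideal. It follows that $\Ad(u)=\exp(\ad\log u)$ acts trivially on $\g_x/\h$, and so all of $H^+$ acts trivially there.

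But each $h_j$ lies in $W(H)\subset H^+$. Thus $\ad(\g_x)$ kills $\g_x/\h$, and $\g_x=[\g_x,\g_x]\subset\h$. Hence $\widetilde H$ has dimension $d$. As $G_x$ is connected, the claim follows.

\medskip
By Lemma \ref{dense} dense tuples exist, so some $P_i$ is not identically zero on $G^d$. The commutator subgroup $\Delta$ of $W(\Gamma^\circ)$ is Zariski dense, so there is $w_0\in\Delta^d$ with $P_i(w_0)\ne0$. Invert this element of $R$ too. Then Claim 3 applies to $w_0$ at every point $x$ mod $p$, for large $p$.

Put $Q=G_x(\F_p)^+$. By Claim 3 and (N1), the group $Q$ is non-trivial, has index at most $2^{n-1}$ in $G_x(\F_p)$, and lies in $x(\Delta)$. On the other hand $x(W(\Gamma^\circ))\subset Q$, so $x(\Delta)\subset[Q,Q]$. Hence $Q$ is $p$-perfect.

The preimage of $Q$ in $\Gamma^\circ$ has index at most $2^{n-1}$, so $x(\Gamma_0)\subset Q$. Also $x(\Gamma_0)$ is normal of index less than $p$ in $x(\Gamma^\circ)$, so it contains every element of order $p$ in $Q$. Thus $x(\Gamma_0)=Q$. The last assertion of (b) now follows from Claim 3 and (N1).\qed

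\bigskip
\noindent{\bf Proof of Lemma \ref{size}:}

\medskip
Choose a transcendence basis $t=(t_1,\dots,t_D)$ of $k$ inside $R$. After inverting a suitable non-zero $f\in\Z[t]$, the ring $R$ is a free module of finite rank $r$ over $\Z[t][1/f]$. Each value of $x(t)\in\F_p^D$ then comes from at most $r$ points $x$. This gives the first assertion.

Multiplication by an element of $R$ is an $r\times r$ matrix over $\Z[t][1/f]$. Replacing $f$ by a power, we may assume that the matrices of the elements of $fT$ have entries in $\Z[t]$. The sum of the absolute values of the coefficients is a submultiplicative norm on $\Z[t]$.

Let $a\ne0$ have size at most $m$, where we may take $m$ to be an integer. Then the determinant of multiplication by $f^ma$ is a non-zero polynomial $\delta\in\Z[t]$. For a suitable $C$, it has degree at most $Cm/r$ and norm less than $e^{Cm}$.

If $e^{Cm}\le p$, then $\delta$ is non-zero mod $p$. So it has at most $(Cm/r)p^{D-1}$ zeros in $\F_p^D$, by the Schwartz--Zippel lemma. Finally, $a$ divides $\delta$ in $R$ by the Cayley--Hamilton theorem, so every point that kills $a$ lies over one of these zeros.\qed

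\bigskip
\noindent{\bf Proof of Theorem \ref{main}:}

\medskip
Assume (i), and suppose first that $\Gamma$ is infinite. List the non-zero elements of $R$ as $a_1,a_2,\dots$. Infinitely many primes split completely in $k_0$. So by (P1) and (P2), for each $j$ there are arbitrarily large primes $p_j$ with a point $x_j$ that satisfies the conclusion of Proposition \ref{key} and does not kill $a_j$.

Put $Q_j=x_j(\Gamma_0)$. Then $p_j\le|Q_j|\le p_j^{n^2}$. By (\ref{qr}), condition (a) of Proposition \ref{nest} holds for $\Gamma_0$ with $\beta=1/(2n^2)$. Condition (b) holds if the $p_j$ grow fast enough.

Let $I_j=\ker x_1\cap\cdots\cap\ker x_j$. These ideals are nested, have finite index, and have zero intersection. By Proposition \ref{nest}, $\Gamma_0$ has Property $\tau$ with respect to $\{\Gamma_0\cap\Gamma(I_j)\}$. Hence $\Gamma$ has Property $\tau$ with respect to $\{\Gamma(I_j)\}$. If $\Gamma$ is finite, any points with $x_j(a_j)\ne0$ will do.

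Conversely, assume (ii). There is a polynomial over $R$ in the matrix entries that vanishes on $\Gamma\setminus\Gamma^\circ$ and has a non-zero value $a$ at the identity. For large $j$ we have $a\notin I_j$, and then $\Gamma(I_j)\subset\Gamma^\circ$. So $\Gamma^\circ$ has Property $\tau$ with respect to these subgroups. Abelian groups of unbounded order, with a bounded number of generators, are not expanders \cite{LuW}. Hence the groups $\Gamma^\circ/[\Gamma^\circ,\Gamma^\circ]\Gamma(I_j)$ have a common exponent $m$.

Let $\rho$ be a rational representation of $G$ over $k$ with kernel $[G,G]$. Choose $f\ne0$ in $R$ so that the entries of $f\rho(g)$ are polynomials over $R$ in the entries of $g^{\pm1}$.

Let $\gamma\in\Gamma^\circ$. For each large $j$ there is $\gamma_j\in\Gamma(I_j)$ with $\rho(\gamma)^m=\rho(\gamma_j)$. So the entries of $f(\rho(\gamma)^m-1)$ lie in every $I_j$, and hence $\rho(\gamma)^m=1$. By density the connected group $\rho(G)$ has finite exponent. It is therefore trivial, and $G$ is perfect.\qed

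\section{Final Remarks}

\noindent{\bf 1.}~The semi-simple case of Theorem \ref{conj} can be stated without reference to the representation.

\begin{corollary}\label{radical}
Let $\Gamma$ be a finitely generated subgroup of $\GL(n,\C)$ with no infinite soluble normal subgroup. Then $\Gamma$ has a co-final nested family of finite index normal subgroups with respect to which it has Property $\tau$.
\end{corollary}

\noindent{\bf Proof:}~Divide the Zariski closure of $\Gamma$ by its soluble radical. This gives a representation of $\Gamma$ whose kernel is soluble, and so finite. As $\Gamma$ is residually finite, we can add a representation with finite image to make it faithful. The closure of the new image has semi-simple identity component, so Theorem \ref{conj} applies.\qed

\bigskip
One example is the mapping class group of the closed surface of genus two, whose faithful representation in \cite{BiB} involves transcendental parameters.

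By \cite{Br}, there is also a geometric form. If the fundamental group of a closed Riemannian manifold is as in Corollary \ref{radical}, then the manifold has a tower of finite regular covers that converges to the universal cover and has $\lambda_1$ bounded away from zero.

\bigskip
\noindent{\bf 2.}~For infinite $\Gamma$, the family $\{N_j\}$ in Theorem \ref{conj} can be chosen with two further properties. For some constants $c,C>0$,
$$[\Gamma:N_{j+1}]\le[\Gamma:N_j]^C,$$
and $N_j$ contains no non-trivial element of word length less than $c\log[\Gamma:N_j]$.

To see this, choose a non-zero entry of $\gamma-1$ for each $\gamma\ne1$ of length at most $m$. By Lemma \ref{size}, only $O(|S|^m\,mp^{D-1})$ points kill one of these entries. This is $o(p^D)$ when $m$ is a small multiple of $\log p$. So we can ask $x_j$ to avoid these entries, in place of $a_j$. By the Chebotarev density theorem, we can meet condition (b) of Proposition \ref{nest} with $p_{j+1}$ lying between two fixed powers of $[\Gamma:N_j]$. Both properties follow.

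\bigskip
\noindent{\bf 3.}~Theorem \ref{main} does not give Property $\tau$ with respect to all congruence subgroups, and for perfect groups that would be false. Let $G$ be the semi-direct product of $\SL(2)$ with the Heisenberg group. Let $\Gamma<G(\Z[\sqrt2])$ be generated by $G(\Z)$ and the central element with coordinate $\sqrt2$. Then $\Gamma\cong G(\Z)\times\Z$, and its reduction modulo an odd rational prime $p$ maps onto $\Z/p$.

We also say nothing about the exceptional points in Proposition \ref{key}. Take $R$ to be the coordinate ring of $\SL(2)\times\SL(2)$ over $\Z$, and $\Gamma$ the group generated by the generic pair. The points mod $p$ are then all the pairs in $\SL(2,p)$. So describing the exceptional points includes the long-standing question of whether all generating pairs of $\SL(2,p)$ expand uniformly, for every $p$. The averaging used here does not address that question.

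\begin{thebibliography}{99}

\bibitem{BB} O. Becker and E. Breuillard, {\em Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, preprint (2025).

\bibitem{BiB} S. Bigelow and R. Budney, {\em The mapping class group of a genus two surface is linear}, Algebr. Geom. Topol. {\bf 1} (2001), 699--708.

\bibitem{BG} J. Bourgain and A. Gamburd, {\em Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$}, Ann. of Math. {\bf 167} (2008), 625--642.

\bibitem{BGS} J. Bourgain, A. Gamburd and P. Sarnak, {\em Affine linear sieve, expanders, and sum-product}, Invent. Math. {\bf 179} (2010), 559--644.

\bibitem{BrG} E. Breuillard and A. Gamburd, {\em Strong uniform expansion in $\SL(2,p)$}, Geom. Funct. Anal. {\bf 20} (2010), 1201--1209.

\bibitem{BGGT} E. Breuillard, B. Green, R. Guralnick and T. Tao, {\em Expansion in finite simple groups of Lie type}, J. Eur. Math. Soc. {\bf 17} (2015), 1367--1434.

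\bibitem{Br} R. Brooks, {\em The spectral geometry of a tower of coverings}, J. Differential Geom. {\bf 23} (1986), 97--107.

\bibitem{Cl} L. Clozel, {\em D\'emonstration de la conjecture $\tau$}, Invent. Math. {\bf 151} (2003), 297--328.

\bibitem{EMPS} S. Eberhard, B. Murphy, L. Pyber and E. Szab\'o, {\em Growth in linear groups}, arXiv:2107.06674.

\bibitem{FT} W. Feit and J. G. Thompson, {\em On groups which have a faithful representation of degree less than $(p-1)/2$}, Pacific J. Math. {\bf 11} (1961), 1257--1262.

\bibitem{La} M. Lackenby, {\em Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$}, Invent. Math. {\bf 164} (2006), 317--359.

\bibitem{LW} S. Lang and A. Weil, {\em Number of points of varieties in finite fields}, Amer. J. Math. {\bf 76} (1954), 819--827.

\bibitem{LV} E. Lindenstrauss and P. Varj\'u, {\em Spectral gap in the group of affine transformations over prime fields}, Ann. Fac. Sci. Toulouse Math. {\bf 25} (2016), 969--993.

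\bibitem{LLR} D. D. Long, A. Lubotzky and A. W. Reid, {\em Heegaard genus and Property $\tau$ for hyperbolic 3-manifolds}, J. Topol. {\bf 1} (2008), 152--158.

\bibitem{Lu} A. Lubotzky, {\em Discrete Groups, Expanding Graphs and Invariant Measures}, Progress in Math. 125, Birkh\"auser (1994).

\bibitem{LuW} A. Lubotzky and B. Weiss, {\em Groups and expanders}, in Expanding Graphs, DIMACS Series 10, Amer. Math. Soc. (1993), 95--109.

\bibitem{Ma} G. A. Margulis, {\em Explicit constructions of graphs without short cycles and low density codes}, Combinatorica {\bf 2} (1982), 71--78.

\bibitem{No} M. V. Nori, {\em On subgroups of $\GL_n(\F_p)$}, Invent. Math. {\bf 88} (1987), 257--275.

\bibitem{SGV} A. Salehi Golsefidy and P. Varj\'u, {\em Expansion in perfect groups}, Geom. Funct. Anal. {\bf 22} (2012), 1832--1891.

\bibitem{SX} P. Sarnak and X. Xue, {\em Bounds for multiplicities of automorphic representations}, Duke Math. J. {\bf 64} (1991), 207--227.

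\bibitem{Ta} T. Tao, {\em Expansion in Finite Simple Groups of Lie Type}, Graduate Studies in Math. 164, Amer. Math. Soc. (2015).

\bibitem{Ti} J. Tits, {\em Free subgroups in linear groups}, J. Algebra {\bf 20} (1972), 250--270.

\bibitem{Va} P. Varj\'u, {\em Expansion in $\SL_d({\cal O}_K/I)$, $I$ square-free}, J. Eur. Math. Soc. {\bf 14} (2012), 273--305.

\end{thebibliography}

\bigskip
\noindent{\bf Abstract} We prove the conjecture of Long, Lubotzky and Reid that a finitely generated subgroup of $\GL(n,\C)$ with semi-simple Zariski closure has Property $\tau$ with respect to some co-final nested family of finite index normal subgroups. More precisely, a finitely generated matrix group over a finitely generated subring of $\C$ has Property $\tau$ along some chain of finite index ideals with zero intersection if and only if the identity component of its Zariski closure is perfect.

\end{document}
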